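\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rque}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}

\title[From Vlasov-Poisson to ZK: a short proof]{From Vlasov-Poisson to Zakharov-Kuznetsov: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Han-Kwan's derivation of the Zakharov-Kuznetsov equation from the $3D$ Vlasov-Poisson system for cold magnetized ions. It rests on a single relative entropy identity and, for correctors that are Lipschitz in time, improves the error from $\sqrt\eps$ to $\eps$.
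\end{abstract}

\section{The Vlasov-Poisson equation in the long wave regime}

\subsection{The Vlasov-Poisson system for magnetized ions}

Let $f(t,x,v)$ be the distribution function of ions moving in the constant magnetic field $e_1=(1,0,0)$ and in an electric potential $\phi$. The electrons, being much lighter, are taken at equilibrium, with density $e^\phi$. The resulting model is
\[
\pa_t f+v\cdot\na_x f+(-\na_x\phi+v\wedge e_1)\cdot\na_v f=0,\qquad -\Delta\phi+e^\phi=\int f\,dv.
\]
For \emph{cold ions}, that is $f=\rho\,\delta_{v=u}$, it reduces to the pressureless Euler-Poisson system.

\subsection{The long wave limit}

Following Han-Kwan \cite{HK13}, write $f=\eps^{-3}f_\eps$ and $\phi=\eps\phi_\eps$ in the variables $(\eps^{3/2}t,\eps^{1/2}(x-te_1),v/\eps)$, where $\eps\in(0,1)$. With $x\in\T^3=(\R/\mathbb Z)^3$, $v\in\R^3$ and $\pa_j=\pa_{x_j}$, the system becomes
\begin{equation}\label{VP}
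\left\{
\begin{aligned}
&\eps\,\pa_t f_\eps-\pa_1 f_\eps+\eps\,v\cdot\na_x f_\eps+\Big(-\na_x\phi_\eps+\frac{v\wedge e_1}{\sqrt\eps}\Big)\cdot\na_v f_\eps=0,\\
&-\eps^2\Delta\phi_\eps+e^{\eps\phi_\eps}=\int f_\eps\,dv.
\end{aligned}
\right.
\end{equation}
As $\eps\to0$, nearly cold solutions are governed by the Zakharov-Kuznetsov (ZK) equation \cite{ZK}:
\begin{equation}\label{ZK}
\pa_t\phi_1+\phi_1\pa_1\phi_1+L\pa_1\phi_1=0,\qquad L:=\tfrac12(\Delta+\Delta_\perp),\quad\Delta_\perp:=\pa_2^2+\pa_3^2.
\end{equation}
Long wave limits for ions have been justified for the following models:
\begin{itemize}
\item \emph{Euler-Poisson}: Lannes, Linares and Saut \cite{LLS}, Guo and Pu \cite{GP}, Pu \cite{Pu};
\item \emph{Vlasov-Poisson}: Han-Kwan \cite{HK13};
\item \emph{Vlasov-Poisson-Landau} (Korteweg-de Vries limit): Duan, Yang and Yu \cite{DYY}, Duan, Li, Yang and Yang \cite{DLYY}.
\end{itemize}

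The passage from \eqref{VP} to \eqref{ZK} is the main theorem of \cite{HK13} (Theorem 3.3; numbers refer to the arXiv version), and we know of no other proof of it. It uses the relative entropy method of Yau \cite{Yau}, Golse \cite{BGP} and Brenier \cite{Br}, with the $L\log L$ functional of \cite{HK11}. The derivative of each piece of the functional is expanded in powers of $\sqrt\eps$, and the singular terms are removed by twelve cancellation conditions.

We keep the functional and dispense with this expansion, thanks to three observations.
\begin{itemize}
\item By the Poisson equation, the relative entropy minus the energy is an \emph{affine} function of the density and the current. Its derivative is read off from their two conservation laws.
\item The correctors fit into one vector formula, on which the singular operators are computed exactly. Two identities replace the twelve conditions, and the highest corrector needs no equation.
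\item The electric energy itself is bounded by the relative entropy plus $\Oc(\eps)$. The electric stress therefore needs no modulation, and the exponential nonlinearity is estimated in one line.
\end{itemize}

Several ingredients are borrowed. Computing a relative entropy against a general comparison field is classical, see \cite{Br,HK11,GLT}, and so is regularizing that field at a scale depending on $\eps$. The correctors come from the usual ZK expansion \cite{LLS,HK13}. The idea of handling the exponential through the square root of the electron density is taken from \cite[Lemma 3.1]{HK13}. Choi, Koo and Song \cite{CKS} treat a similar term, in a collisional limit, with a cut-off. Everything we use is proved below.

\subsection{Organization of the paper}
Section \ref{sec2} contains the convergence result, Theorem \ref{main}, and its proof. The estimate printed in \cite{HK13} tacitly requires some time regularity of the correctors, so the theorem has two parts, one without this regularity and one with it. The appendix shows that the distinction cannot be avoided.

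\section{From the kinetic equation to the Zakharov-Kuznetsov equation}\label{sec2}

\subsection{Preliminaries}

We drop the index $\eps$ from the unknowns and set $D=\pa_t-\eps^{-1}\pa_1$,
\begin{gather*}
\rho=\int f\,dv,\qquad J=\int vf\,dv,\qquad S=\int v\otimes v\,f\,dv,\\
n=e^{\eps\phi},\qquad M=\na\phi\otimes\na\phi-\tfrac12|\na\phi|^2\,\mathrm{Id}.
\end{gather*}
Integrals with no differential are taken over $\T^3$, and $\|\cdot\|_p$ is the norm of $L^p(\T^3)$. Let $Y=L^\infty\cap H^1(\T^3)$. For a vector field $U\in L^\infty$ and a function $\Psi\in Y$, we write $N=e^{\eps\Psi}$ and define the \emph{relative entropy}
\begin{multline*}
\Hc[U,\Psi]=\frac12\iint f\,|v-U|^2\,dv\,dx+\frac\eps2\int|\na(\phi-\Psi)|^2\\
+\frac1{\eps^2}\int\Big(n\log\frac nN-n+N\Big).
\end{multline*}
The \emph{energy} is $\Ec=\Hc[0,0]$.

By a \emph{weak solution} we mean a non-negative solution $f\in L^\infty_t(L^1\cap L^\infty)$ of \eqref{VP}, of mass one, such that $\phi(t)\in H^1$ and $\Ec(t)\le\Ec(0)<\infty$ for all $t\ge0$, and such that $\rho$ and $J$ are weakly continuous in time and obey the local conservation laws
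\begin{equation}\label{laws}
D\rho+\dv J=0,\qquad DJ+\dv(S-\eps M)+\frac{\na n}{\eps^2}=\frac{J\wedge e_1}{\eps^{3/2}}.
\end{equation}
These are the first two moments of \eqref{VP}, the force being rewritten with the Poisson equation.\footnote{In the momentum law displayed in \cite{HK13}, the magnetic term is omitted and the power of $\eps$ in front of $\na n$ is misprinted.} This is the class of solutions considered in \cite[Theorem 3.1]{HK13}, after Bouchut \cite{Bou}; their construction plays no role here. We always assume that
\begin{equation}\label{energy}
\sup_{\eps\in(0,1)}\Ec(0)<\infty,
\end{equation}
and all constants are independent of $\eps$ and $t$.

By mollification, \eqref{laws} may be tested against Lipschitz functions of $(t,x)$, since $\rho,J,S,M,n$ belong to $L^\infty_tL^1_x$. In the same way, the Poisson equation gives
\begin{equation}\label{poisson}
\int\rho\,\psi=\int n\,\psi+\eps^2\int\na\phi\cdot\na\psi\qquad\text{for all }\psi\in Y.
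\end{equation}
In particular $\int n=1$.

\begin{lem}\label{control}
For $(U,\Psi)$ in a fixed ball of $L^\infty\times Y$, the quantity $\Hc=\Hc[U,\Psi]$ satisfies
\begin{gather}
\|\sqrt N-\sqrt n\|_2\le\eps\sqrt\Hc,\label{hell}\\
\|\rho U-J\|_1+\eps^{-1}\|N-n\|_1+\sqrt\eps\,\|\na(\Psi-\phi)\|_2\le C\sqrt\Hc.\label{three}
\end{gather}
Moreover $\Hc$ is bounded and Lipschitz on this ball, uniformly in $\eps$ and $t$.
\end{lem}

\begin{proof}
Since $\log y\ge1-1/y$, we have $n\log(n/N)\ge2n-2\sqrt{nN}$, which gives \eqref{hell}. Then \eqref{three} follows from the Cauchy-Schwarz inequality, because $f$ has mass one and $\|\sqrt N+\sqrt n\|_2\le C$. The differential of $\Hc$ in the direction $(U',\Psi')$ is
\[
\int(\rho U-J)\cdot U'+\eps^{-1}(N-n)\Psi'+\eps\na(\Psi-\phi)\cdot\na\Psi',
\]
so its norm is at most $C\sqrt\Hc$. Thus $\sqrt{1+\Hc}$ is Lipschitz, and we conclude since $\Hc[0,0]=\Ec\le C$.
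\end{proof}

\subsection{The convergence theorem}

\begin{thm}\label{main}
Let $(f_\eps)_{\eps\in(0,1)}$ be weak solutions of \eqref{VP} satisfying \eqref{energy}. Let $s>5/2$ and $0<T_0\le\infty$. Consider a solution $\phi_1$ of \eqref{ZK}, continuous and bounded on $[0,T_0)$ with values in $H^{s+2}(\T^3)$, and correctors $u^{(2)}=(u^{(2)}_1,u^{(2)}_2,u^{(2)}_3)$, $\phi_2$, $\phi_3$, continuous and bounded on $[0,T_0)$ with values in $H^s(\T^3)$. Set
\[
\Hc_\eps=\Hc\big[\phi_1e_1+\sqrt\eps\,e_1\wedge\na\phi_1+\eps u^{(2)},\ \phi_1+\eps\phi_2+\eps^2\phi_3\big].
\]
Then there are constants $C_0,C_1,C_2>0$ such that the following holds for all $\eps\in(0,1)$ and $t\in[0,T_0)$.

\smallskip
{\rm(i)} Whatever the correctors,
\begin{equation}\label{rough}
\Hc_\eps(t)\le\Hc_\eps(0)+C_0\,\eps^{3/4}+\int_0^t\big(C_1\Hc_\eps(\tau)+C_2\sqrt\eps\big)\,d\tau.
\end{equation}

{\rm(ii)} Suppose that the correctors satisfy
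\begin{equation}\label{corr}
\left\{
\begin{aligned}
&\phi_2=\pa_1^2\phi_1,\qquad u^{(2)}_2=\pa_1\pa_2\phi_1,\qquad u^{(2)}_3=\pa_1\pa_3\phi_1,\\
&\pa_1u^{(2)}_1=\pa_t\phi_1+\phi_1\pa_1\phi_1+\pa_1^3\phi_1,
\end{aligned}
\right.
\end{equation}
that $\pa_t(e_1\wedge\na\phi_1)$ and $\pa_tu^{(2)}$ are bounded in $L^\infty$, and that $\pa_t\phi_2$ and $\pa_t\phi_3$ are bounded in $Y$. Then
\begin{equation}\label{smooth}
\Hc_\eps(t)\le\Hc_\eps(0)+\int_0^t\big(C_1\Hc_\eps(\tau)+C_2\,\eps\big)\,d\tau.
\end{equation}

In particular, if $\Hc_\eps(0)\le C_3\sqrt\eps$, then
\begin{equation}\label{gron}
\Hc_\eps(t)\le\big(C_3\sqrt\eps+C_0\,\eps^{3/4}\big)e^{C_1t}+C_2\frac{e^{C_1t}-1}{C_1}\sqrt\eps,
\end{equation}
and the term $C_0\,\eps^{3/4}$ can be omitted in case {\rm(ii)}.
\end{thm}

Functions meeting these assumptions are obtained as follows.
\begin{itemize}
\item The standard energy method provides $\phi_1$, locally in time, for any datum in $H^{s+2}(\T^3)$.
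\item In (i), the correctors can simply be taken to be zero.
\item In (ii), when $s>9/2$, one can take $u^{(2)}=\na\pa_1\phi_1-(L\phi_1)e_1$, $\phi_2=\pa_1^2\phi_1$ and $\phi_3=0$.
\end{itemize}

\begin{rque}\label{compare}
Since $e_1\wedge\na\phi_1=(0,-\pa_3\phi_1,\pa_2\phi_1)$, the functional $\Hc_\eps$ is exactly that of \cite[Theorem 3.3]{HK13}. Part (ii) is that theorem in the form reached at the end of its proof, with $\eps$ in place of $\sqrt\eps$ and with no equation imposed on $\phi_3$. The printed statement differs from this form in three respects.
\begin{itemize}
\item It omits $\Hc_\eps(0)$ from the integral inequality.
\item It has $u^{(2)}_j=\pa_j^2\phi_1$ for $j=2,3$, while the cancellations in its proof require $u^{(2)}_j=\pa_1\pa_j\phi_1$.
\item It does not list the uniform bounds on the profiles and on their time derivatives, which its proof uses. Without them the estimate is false, see the appendix.
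\end{itemize}
Part (i) applies under the hypotheses exactly as printed, on every compact subinterval of $[0,T_0)$. It gives the same rate $\sqrt\eps$, and its lower order term $C_0\,\eps^{3/4}$ is absorbed by enlarging $C_2$ as soon as $t\ge\eps^{1/4}$.
\end{rque}

\begin{coro}
If $\Hc_\eps(0)\le C_3\sqrt\eps$, then $\rho\rightharpoonup1$ and $J\rightharpoonup(\phi_1,0,0)$ weakly-$*$ in $L^\infty(0,T_0;\mathcal M^1)$, where $\mathcal M^1$ is the space of finite measures on $\T^3$.
\end{coro}

\begin{proof}
By \eqref{three} with $(U,\Psi)=(0,0)$, the current $J$ is bounded in $L^1$, as is $\rho$, and $\rho-1=(n-1)-\eps^2\Delta\phi$ tends to $0$ in distributions. By \eqref{three} and \eqref{gron}, $\|J-\rho\phi_1e_1\|_1\le C(\sqrt{\Hc_\eps}+\sqrt\eps)$ tends to $0$ locally uniformly in time.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Both parts follow from one estimate, in which the profile $\varphi$ need only solve ZK approximately. We shall use that $H^{s-1}$ is an algebra embedded in $Y$, and that $H^s\subset W^{1,\infty}$.

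\begin{prop}\label{stab}
Let $(\varphi,\pa_t\varphi,w,\chi)$ be bounded in $H^{s+2}\times H^{s-1}\times H^s\times H^s$, uniformly in $t$ and $\eps$, with $\pa_1w=-L\pa_1\varphi$. Set
\begin{gather*}
U=\varphi e_1+\sqrt\eps\,e_1\wedge\na\varphi+\eps(\na\pa_1\varphi+we_1),\qquad\Psi=\varphi+\eps\pa_1^2\varphi+\eps^2\chi,\\
Z=\pa_t\varphi+\varphi\pa_1\varphi+L\pa_1\varphi,
\end{gather*}
and assume that, for some $\eta=\eta(\eps)\in[\sqrt\eps,1]$,
\begin{equation}\label{defect}
\|Z\|_\infty+\|\pa_t(U-\varphi e_1)\|_\infty+\|\pa_t(\Psi-\varphi)\|_Y\le C\eta.
\end{equation}
Then $\Hc=\Hc[U,\Psi]$ satisfies $\Hc(t)\le\Hc(0)+C\int_0^t(\Hc(\tau)+\eta^2)\,d\tau$.
\end{prop}

\begin{proof}
As $\Ec(t)\le\Ec(0)$, it is enough to show that $\Hc-\Ec$ is absolutely continuous, with derivative at most $C(\Hc+\eta^2)$. Note that $U$ and $\Psi$ are Lipschitz in $(t,x)$, uniformly in $\eps$.

\medskip
\noindent{\bf Study of the residuals.}
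Define
\begin{gather*}
A=DU+U\cdot\na U+\frac{\na\Psi}\eps-\frac{U\wedge e_1}{\eps^{3/2}},\\
G=D\Psi+U\cdot\na\Psi,\qquad Q=G+\frac{\dv U}\eps,\qquad g=\pa_1\varphi.
\end{gather*}
We have $\eps^{-1/2}U\wedge e_1=\na\varphi-ge_1-\sqrt\eps\,e_1\wedge\na g$ and $\dv U=g+\eps(\Delta-L)g$. Since $\Delta_\perp-L=L-\Delta$, this yields the exact identities
\begin{align*}
\na\Psi-\pa_1U-\eps^{-1/2}U\wedge e_1&=\eps(Lg)e_1+\eps^2\na\chi,\\
\dv U-\pa_1\Psi&=\eps(Lg-\Delta g)-\eps^2\pa_1\chi.
\end{align*}
Now $U-\varphi e_1$ and $\Psi-\varphi$ are $\Oc(\sqrt\eps)$ in $W^{1,\infty}$, and their time derivatives are $\Oc(\eta)$. Hence $A=Ze_1+\Oc(\eta)$ and $Q=Z-\Delta g+\Oc(\eta)$ in $L^\infty$. Also $\eps G+g=\eps(\pa_t\Psi+U\cdot\na\Psi-\pa_1^3\varphi-\eps\pa_1\chi)$. Therefore
\begin{equation}\label{res}
\|A\|_\infty+\|Q+\Delta g\|_\infty\le C\eta,\qquad\|\eps G+g\|_Y\le C\eps.
\end{equation}

\medskip
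\noindent{\bf The relative entropy identity.}
Expanding $\Hc$ and using \eqref{poisson} with $\psi=\Psi$, we find
\[
\Hc-\Ec=\int\rho\Big(\frac{|U|^2}2-\frac\Psi\eps\Big)-J\cdot U+\frac{N-1}{\eps^2}+\frac\eps2|\na\Psi|^2.
\]
The solution enters only through $\rho$ and $J$. By \eqref{laws}, the right-hand side is absolutely continuous in time, and
\begin{align*}
\frac d{dt}\int\rho\Big(\frac{|U|^2}2-\frac\Psi\eps\Big)&=\int\rho U\cdot DU+U\cdot(J\cdot\na U)-\frac{\rho D\Psi+J\cdot\na\Psi}\eps,\\
\frac d{dt}\int J\cdot U&=\int J\cdot\Big(DU-\frac{U\wedge e_1}{\eps^{3/2}}\Big)+(S-\eps M):\na U+\frac{n\dv U}{\eps^2}.
\end{align*}
With $\Sigma=\int(v-U)\otimes(v-U)f\,dv$, we have
\[
U\cdot(J\cdot\na U)-S:\na U=(\rho U-J)\cdot(U\cdot\na U)-\Sigma:\na U.
\]
Since moreover $U\cdot(U\wedge e_1)=0$, it follows that $\frac d{dt}(\Hc-\Ec)=I_1+I_2$, where
\begin{align*}
I_1&=\int(\rho U-J)\cdot A+(\eps M-\Sigma):\na U+\eps\na\Psi\cdot\na\pa_t\Psi,\\
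I_2&=\frac1\eps\int N\pa_t\Psi-\rho G-\frac{n\dv U}\eps=\int\frac{N-n}\eps\,Q-\eps\na\phi\cdot\na G.
\end{align*}
The last equality uses \eqref{poisson} with $\psi=G$, and the fact that $NQ-N\pa_t\Psi=\eps^{-1}\dv(NU)-\eps^{-2}\pa_1N$ has zero mean.

\medskip
\noindent{\bf Study of $I_1$.}
The triangle inequality gives
\begin{equation}\label{field}
\eps\|\na\phi\|_2^2\le4\Hc+2\eps\|\na\Psi\|_2^2\le C(\Hc+\eps).
\end{equation}
Thus $\|\eps M-\Sigma\|_1\le C(\Hc+\eps)$, and by \eqref{three} and \eqref{res},
\[
|I_1|\le C(\eta\sqrt\Hc+\Hc+\eps)\le C(\Hc+\eta^2).
\]

\medskip
\noindent{\bf Study of $I_2$.}
By \eqref{res} and \eqref{three}, replacing $Q$ by $-\Delta g$ and $\eps G$ by $-g$ produces an error at most $C(\eta\sqrt\Hc+\eps\|\na\phi\|_2)$. By \eqref{field}, this is $\Oc(\Hc+\eta^2)$. Next, $(N-1)/\eps=\varphi+\Oc(\eps)$ in $L^\infty$ and $\int\varphi\,\Delta\pa_1\varphi=0$, so replacing $N$ by $1$ costs $\Oc(\eps)$. We are left with
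\[
I_2=\int\Big(\frac{n-1}\eps\,\Delta g+\na\phi\cdot\na g\Big)+\Oc(\Hc+\eta^2).
\]
Let $m=(\sqrt n-1)/\eps$, so that $\|m\|_2^2\le\Ec\le C$ by \eqref{hell}. We have
\[
\frac{n-1}\eps=2m+\eps m^2,\qquad2\na m=(1+\eps m)\na\phi,
\]
where the chain rule is justified by truncating $\phi$, as $\sqrt n\,\na\phi\in L^1$. Integrating $2m\,\Delta g$ by parts, we see that the remaining integral equals
\[
\eps\int\big(m^2\Delta g-m\,\na\phi\cdot\na g\big)=\Oc\big(\eps\|m\|_2^2+\eps\|\na\phi\|_2^2\big)=\Oc(\Hc+\eps),
\]
by \eqref{field} again. Hence $|I_2|\le C(\Hc+\eta^2)$, which proves the proposition.
\end{proof}

\noindent{\bf Conclusion.}
By \eqref{ZK}, $\pa_t\phi_1$ is bounded in $H^{s-1}$.

For (ii), take $\varphi=\phi_1$, $w=u^{(2)}_1-\pa_1^2\phi_1$ and $\chi=\phi_3$. By \eqref{corr} and \eqref{ZK}, we have $\pa_1w=-L\pa_1\varphi$, $Z=0$ and $\Hc[U,\Psi]=\Hc_\eps$. Condition \eqref{defect} holds with $\eta=\sqrt\eps$, and Proposition \ref{stab} gives \eqref{smooth}.

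For (i), let $\eta=\eps^{1/4}$ and let $P$ be the projection on the Fourier modes $|k|\le1/\eta$. For $j\ge0$,
\[
\|Ph\|_{H^{r+j}}\le C\eta^{-j}\|h\|_{H^r},\qquad\|h-Ph\|_{H^{r-j}}\le C\eta^j\|h\|_{H^r}.
\]
Take $\varphi=P\phi_1$, $w=-L\varphi$ and $\chi=0$. Then $Z=\frac12\pa_1\big(\varphi^2-P(\phi_1^2)\big)$ is $\Oc(\eta^2)$ in $H^{s-1}$, because $\varphi^2$ and $P(\phi_1^2)$ both equal $\phi_1^2+\Oc(\eta^2)$ in $H^s$. The two time derivatives in \eqref{defect} are $\Oc(\sqrt\eps\,\eta^{-1}+\eps\eta^{-2})=\Oc(\eta)$ in $H^{s-1}$. So Proposition \ref{stab} applies, with $\eta^2=\sqrt\eps$. Finally, $(U,\Psi)$ differs from the pair defining $\Hc_\eps$ by $\Oc(\eta^3+\sqrt\eps\,\eta^2+\eps)=\Oc(\eps^{3/4})$ in $H^{s-1}$. Lemma \ref{control} then gives $|\Hc[U,\Psi]-\Hc_\eps|\le C\eps^{3/4}$, and \eqref{rough} follows.

In both cases $\Hc_\eps$ is bounded, by Lemma \ref{control}, and Gronwall's lemma yields \eqref{gron}. \qed

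\section{Appendix: The time regularity of the correctors}

We show that \eqref{rough} and \eqref{gron} can fail with $C_0=0$ when the correctors are merely continuous in time. Let $F$ be the uniform probability density on the unit ball centered at $e_1$. It is invariant under rotations about $e_1$, so
\[
f_\eps(v)=\eps^{-3/4}F(\eps^{-1/4}v),\qquad\phi_\eps=0
\]
is a stationary weak solution of \eqref{VP}. Its current is $\eps^{1/4}e_1$ and its energy is $C_3\sqrt\eps$, where $C_3=\frac12\int F|v|^2\,dv$.

Take $\phi_1=\phi_2=\phi_3=0$ and $u^{(2)}=-a(t)e_1$, with $a$ continuous and $a(0)=0$. These functions satisfy \eqref{corr}, as well as the system printed in \cite[Theorem 3.3]{HK13}, and
\[
\Hc_\eps(t)=C_3\sqrt\eps+\eps^{5/4}a(t)+\tfrac12\eps^2a(t)^2.
\]
For $a(t)=\sqrt t$ we get $\Hc_\eps(t)-\Hc_\eps(0)\ge\eps^{5/4}\sqrt t$, whereas either estimate with $C_0=0$ would make this increment at most $\Oc(t)$ as $t\to0$. One must therefore either allow an additive term, as in (i), or assume time regularity, as in (ii). Similarly, the choice $a(t)=t/(T_0-t)$ with $T_0<\infty$ shows that constants uniform on $[0,T_0)$ require a bound on the correctors there.

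\end{document}
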